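\documentclass[twocolumn,aps]{revtex4-2}

\usepackage{bm}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\title{Exact Nonreciprocal Conductivity from Toroidal Scattering by Quantum Magnetic Impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the second-order dc conductivity of a metal with dilute, inversion-breaking magnetic impurities to all orders in the impurity interaction.
When each impurity couples to the band through one orbital, its equilibrium $T$-matrix determines the whole tensor at any temperature $T$ and Zeeman energy $h$.
Spin dynamics enhances the response over that of frozen toroidal moments by the ratio of the Fermi energy to the thermal or Kondo scale, and replaces Curie's law with an $h/T^2$ law.
In the Kondo ground state the response is proportional to the slope of the magnetoconductivity, and its anisotropy measures the Wilson ratio.
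\end{abstract}

\maketitle

A localized spin $\bm{S}$ in an environment with a polar axis $\bm{u}$ carries a toroidal moment proportional to $\bm{u}\times\bm{S}$, which is odd under both inversion and time reversal \cite{Spaldin}.
A metal containing such spins can therefore conduct nonreciprocally \cite{MA}:
\begin{equation}
j_a=\sigma_{ab}E_b+\chi_{abc}E_bE_c+\cdots .
\end{equation}
Isobe and Nagaosa \cite{IN} identified the scattering mechanism behind this effect and calculated $\chi_{abc}$ in the first Born approximation, treating the spin as a fixed vector.
The Fermi energy $\epsilon_F$ is then the only energy scale of the scattering, so that $\chi/\sigma$ is $e\ell/\epsilon_F$ times a small asymmetry, with $\ell$ the mean free path.
A real impurity spin, however, flips, is polarized by the current, and is screened below the Kondo temperature $T_K$.

Such quantum effects have been treated perturbatively or without vertex corrections.
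Murata and Ishizuka \cite{Murata} found a Kondo logarithm, at third order in the exchange coupling, in the nonreciprocal scattering by chiral spin pairs \cite{Ishizuka}.
Shinada and Peters \cite{Shinada} computed $\chi_{abc}$ for a polar Kondo lattice from a dynamical mean-field self-energy, in a formalism where mass renormalization is known to enhance nonlinear response \cite{Michishita}.
A complete second-order calculation seems to require the state of the interacting impurity out of equilibrium.
We show that this state can be eliminated in the dilute limit.
The result, Eq.~\eqref{eq:main}, includes inelastic scattering and the vertex corrections of the Boltzmann theory at any interaction strength.
We set $\hbar=k_B=1$ and write $e$ for the electron charge.

Let the impurity at $\bm{r}_i$ couple to the conduction electrons $c_{\bm{k}}$ through the spinor
\begin{gather}
\psi=\frac{1}{\sqrt{\Omega}}\sum_{\bm{k}}e^{i\bm{k}\cdot\bm{r}_i}\varphi_{\bm{k}}c_{\bm{k}}, \\
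\varphi_{\bm{k}}=1+\alpha\,\bm{\sigma}\cdot(\bm{n}\times\bm{u}),
\label{eq:phi}
\end{gather}
where $\Omega$ is the volume, $\bm{n}=\bm{k}/k$, $\bm{\sigma}$ denotes the Pauli matrices, and the unit vector $\bm{u}$ is common to all impurities.
A spin-orbit term $(\bm{\sigma}\times\bm{u})\cdot\bm{p}$ adds precisely this odd-parity part to the hybridization of an $s$ orbital with a plane wave; Ref.~\cite{Shinada} uses the lattice analog.
The impurity may have any interaction that conserves charge and the total spin along the Zeeman field, which we take along $z$.
Our examples are the exchange model and the Anderson model,
\begin{align}
H_{\rm ex}&=\psi^\dagger(V+J\bm{S}\cdot\bm{\sigma})\psi-hS_z, \\
H_{\rm A}&=\sum_{s=\pm}\Bigl[\Bigl(\epsilon_d-\frac{sh}{2}\Bigr)n_{ds}+V_d(d_s^\dagger\psi_s+\text{H.c.})\Bigr] \nonumber\\
&\quad+Un_{d+}n_{d-}.
\end{align}
To first order in $\alpha$, the part of the amplitude $\varphi_{\bm{k}}(V+J\bm{S}\cdot\bm{\sigma})\varphi_{\bm{k}'}$ that is independent of the electron spin is
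\begin{equation}
V+\alpha J(\bm{u}\times\bm{S})\cdot(\bm{n}+\bm{n}').
\end{equation}
This is the toroidal vertex of Ref.~\cite{IN}.
We keep the spin-dependent parts as well, and $\bm{S}$ remains an operator.

Rotating all spins by $\pi$ about $z$ leaves the current unchanged and reverses the $\sigma_x$ and $\sigma_y$ terms of Eq.~\eqref{eq:phi}.
These terms thus do not contribute at first order in $\alpha$, the order considered in Ref.~\cite{IN}.
We therefore take $\varphi_{\bm{k}}$ diagonal in spin, and we allow $w_{\bm{k}s}=|\varphi_{\bm{k}s}|^2$ to be an arbitrary positive function.
If $\varphi_{\bm{k}}$ is diagonal from the outset, as in a layer with $\bm{u}$ in the plane and $z$ normal to it, the solution holds to all orders in $\alpha$.
The band $\epsilon=\epsilon_{\bm{k}s}$, measured from the chemical potential, is also arbitrary.
We write $\bm{v}=\nabla_{\bm{k}}\epsilon$ and $\int=\sum_s\int d^dk/(2\pi)^d$.
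Brackets $\langle\cdots\rangle$ denote the average over a shell of states with given $\epsilon$ and $s$, and a prime denotes $\partial/\partial\epsilon$.

At leading order in the impurity density $n_i$, the Keldysh self-energy is $n_iw_{\bm{k}s}\mathcal{T}_s(\epsilon)$, where $\mathcal{T}_s$ is the exact $T$-matrix of one interacting impurity.
The resulting Boltzmann equation \cite{Rammer} is
\begin{gather}
e\bm{E}\cdot\nabla_{\bm{k}}f+\eta(f-f_0)=I, \label{eq:B}\\
I=-Cf+w\,[\gamma^{\rm in}_s(\epsilon)-\gamma_s(\epsilon)f], \label{eq:I}
\end{gather}
with $\gamma_s=-2n_i\operatorname{Im}\mathcal{T}^R_s$, $\gamma^{\rm in}_s=-in_i\mathcal{T}^<_s$, and the Fermi function $f_0$.
Here $C$ describes any spin-conserving elastic scattering of the host with symmetric rates.
It is a symmetric, nonnegative operator on each shell and annihilates constants.
The rate $\eta$ represents a weak bath that removes the Joule heat.
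We expand in $\bm{E}$, and in $\alpha$ where needed, before taking $\eta\to0$.

Since the impurity sees the band only through $\psi_s$, both $\gamma_s$ and $\gamma_s^{\rm in}$ are functionals of the two functions
\begin{equation}
F_\pm(\epsilon)=\langle wf\rangle/\langle w\rangle .
\end{equation}
These functionals are not known.
With the usual premise of kinetic theory that the impurity has a unique stationary state, which varies smoothly with $F_\pm$, we need only three of their properties.

(i) Collisions conserve charge, spin, and energy: $\int\phi I=0$ for every $\phi=a_s+b\epsilon$.

(ii) If $F_\pm$ are Fermi functions with a common temperature and any chemical potentials $\mu_\pm$, the impurity is in a Gibbs state, because charge and spin are both conserved.
Then $\gamma_s$ has its equilibrium value, and the fluctuation-dissipation theorem gives $\gamma_s^{\rm in}=\gamma_sF_s$.

(iii) By the $H$ theorem, the linearized collision operator $L$, defined by $I\simeq-L\,\delta f$, damps everything except the collision invariants.
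These are only the functions in (i).
Indeed, elastic scattering makes an invariant constant on each shell.
At $T>0$ an interacting impurity also lets two electrons exchange an arbitrary energy $\omega$ \cite{Kaminski}, so that $\phi_+(\epsilon_1+\omega)+\phi_-(\epsilon_2-\omega)$ must be independent of $\omega$.
This forces $\phi_+'=\phi_-'=\text{const}$.
Hence $\eta(\eta+L)^{-1}$ tends to the projector onto the three modes $(-f_0')\phi$.

We define the vector mean free path $\bm{\Lambda}$ on each shell by
\begin{equation}
(C+w\gamma_s)\bm{\Lambda}=\bm{v}.
\label{eq:Lambda}
\end{equation}
Because $\langle\bm{v}\rangle=\langle C\bm{\Lambda}\rangle=0$, it obeys
\begin{equation}
\langle w\bm{\Lambda}\rangle=0
\label{eq:key}
\end{equation}
for any $\gamma_s>0$.
We write $\bm{\Lambda}[f]$ when $\gamma_s$ is the nonequilibrium rate, and $\bm{\Lambda}$ in equilibrium.
We also introduce
\begin{equation}
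\tilde{\bm{\Lambda}}=\bm{\Lambda}+\bm{p}_s+\bm{q}\,\epsilon ,
\end{equation}
where the constant vectors $\bm{p}_+$, $\bm{p}_-$, and $\bm{q}$ are fixed by
\begin{equation}
\int(-f_0')\,\phi\,\tilde{\bm{\Lambda}}=0\quad\text{for all }\phi=a_s+b\epsilon .
\label{eq:orth}
\end{equation}

To first order in $\bm{E}$ and for $\eta\to0$, Eq.~\eqref{eq:B} is solved by
\begin{equation}
f=f_0^*+e\bm{E}\cdot\bm{\Lambda}\,(-f_0'),
\label{eq:f1}
\end{equation}
where $f_0^*$ is a Fermi function with its parameters shifted by $\delta\mu_s$ and $\delta T$.
To verify this, note that Eq.~\eqref{eq:key} gives $F_s=f_0^*$.
By (ii) we have $\gamma_s^{\rm in}=\gamma_sf_0^*$, and Eqs.~\eqref{eq:I} and \eqref{eq:Lambda} yield $I=e\bm{E}\cdot\bm{v}f_0'$, as required.
By (iii) the shifts are the only freedom in the solution.
They follow from (i), which implies $\int\phi(f-f_0)=0$ at first order for every $\eta>0$.
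Comparing with Eq.~\eqref{eq:orth}, we find
\begin{equation}
\delta\mu_s=e\bm{E}\cdot\bm{p}_s,\qquad \delta T=eT\,\bm{E}\cdot\bm{q}.
\label{eq:shift}
\end{equation}
Thus the impurity stays in equilibrium at this order, at shifted chemical potentials and temperature, although the metal carries a current.
The linear conductivity is
\begin{equation}
\sigma_{ab}=e^2\int(-f_0')\Lambda_av_b=e^2\int f_0\,\partial_{k_b}\Lambda_a ,
\label{eq:sigma}
\end{equation}
which we regard as a function of $\mu_+$, $\mu_-$, and $T$ for a fixed Hamiltonian.

At second order the impurity does leave equilibrium, but its state drops out of the current.
Equations~\eqref{eq:I}, \eqref{eq:Lambda}, and \eqref{eq:key} give
\begin{equation}
\int\bm{\Lambda}[f]\,I=-\int\bm{v}f
\end{equation}
for any $f$.
The unknown $\gamma_s^{\rm in}$ has disappeared, much as the lesser function does in the Meir-Wingreen formula for proportional couplings \cite{MW}.
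By (i), we may replace $\bm{\Lambda}[f]$ with $\tilde{\bm{\Lambda}}[f]=\bm{\Lambda}[f]+\bm{p}_s+\bm{q}\epsilon$ on the left.
Substituting Eq.~\eqref{eq:B} for $I$ and integrating by parts, we obtain for $\bm{j}=e\int\bm{v}f$ the identity
\begin{align}
\bm{j}&=e^2\int f\,(\bm{E}\cdot\nabla_{\bm{k}})\bm{\Lambda}[f]+e\bm{q}\,(\bm{E}\cdot\bm{j}) \nonumber\\
&\quad-e\eta\int\tilde{\bm{\Lambda}}[f]\,(f-f_0).
\label{eq:identity}
\end{align}

Now expand $f=f_0+f_1+f_2+\cdots$ in powers of $\bm{E}$.
As $\eta\to0$, $f_1$ stays finite, so $\eta f_1\to0$.
The source in the equation for $f_2$ is built from $f_1$ and also stays finite.
By (iii), $\eta f_2$ then tends to a mode $(-f_0')\phi$, whose contribution vanishes by Eq.~\eqref{eq:orth}.
The last term of Eq.~\eqref{eq:identity} is therefore absent through second order.
The first term has an explicit factor of $\bm{E}$, so that Eq.~\eqref{eq:f1} suffices in it, and $\bm{\Lambda}[f]$ is the equilibrium function at the shifted parameters.
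By Eq.~\eqref{eq:sigma}, the part containing $f_0^*$ is the linear current at those parameters.
Collecting the terms of order $E^2$, we arrive at
\begin{align}
\chi_{abc}=\operatorname{Sym}_{bc}\biggl[&e^3\int(-f_0')\Lambda_b\,\partial_{k_c}\Lambda_a \nonumber\\
&+e\Bigl(\sum_sp_{s,c}\,\partial_{\mu_s}+q_c\,T\partial_T\Bigr)\sigma_{ab} \nonumber\\
&+e\,q_a\sigma_{bc}\biggr],
\label{eq:main}
\end{align}
where $\operatorname{Sym}_{bc}$ averages over the two orders of $b$ and $c$.

Equation~\eqref{eq:main} is our main result.
Its only many-body input is the equilibrium $\operatorname{Im}\mathcal{T}_s^R$, which the numerical renormalization group provides throughout the Kondo crossover \cite{Costi}.
The first line describes acceleration between collisions.
The second is the change in conductivity caused by the shifts in Eq.~\eqref{eq:shift}.
It is an exact counterpart of the current-induced field used to explain bilinear magnetoresistance \cite{Dyrdal,Guillet}.
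The third is proportional to the Joule power, like the heating-induced magnetochiral current derived for tellurium \cite{Golub}.

We evaluate Eq.~\eqref{eq:main} to first order in $\alpha$ for an isotropic band in $d=2$ or $3$ dimensions, with $Cf=(f-\langle f\rangle)/\tau_0$.
Then $w=1+2\alpha s\,\bm{t}\cdot\bm{n}$, where $\bm{t}=\bm{u}\times\hat{z}$ is along the toroidal moment and is taken in the plane for $d=2$.
Since $\langle w\rangle=1$, the $T$-matrix is that of an ordinary impurity with $\alpha=0$.
We define
\begin{equation}
\tau_s(\epsilon)=\frac{1}{\tau_0^{-1}+\gamma_s(\epsilon)},\qquad r_s=\gamma_s\tau_s .
\end{equation}
Thus $r_s$ is the share of the scattering due to the magnetic impurities, and $r_s=1$ in the setting of Ref.~\cite{IN}.
We take the wide-band limit, in which the speed $v$ and the density of states per spin $\nu$ are constant and $\nabla_{\bm{k}}\to v\bm{n}\,\partial_\epsilon$.
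This omits terms in $\chi$ of order $\alpha e\ell\sigma/\epsilon_F$, the order of the frozen-spin effect.

Substitution in Eq.~\eqref{eq:Lambda}, together with $1-r_s=\tau_s/\tau_0$, shows that
\begin{align}
\frac{\bm{\Lambda}}{v\tau_s}&=\bm{n}-2\alpha s\Bigl[r_s\bm{n}(\bm{t}\cdot\bm{n})+\frac{1-r_s}{d}\bm{t}\Bigr], \\
\frac{\bm{\Lambda}'}{v\tau_s'}&=\bm{n}-2\alpha s\Bigl[(2r_s-1)\bm{n}(\bm{t}\cdot\bm{n})+\frac{2-2r_s}{d}\bm{t}\Bigr].
\end{align}
In particular, $\langle\bm{\Lambda}\rangle=-2\alpha sv\tau_s\bm{t}/d$.
With the thermal average $\overline{X}=\int d\epsilon\,(-f_0')X$, Eq.~\eqref{eq:orth} gives
\begin{gather}
\bm{p}_s=\frac{2\alpha v}{d}\,s\,\overline{\tau_s}\,\bm{t},\qquad
\bm{q}=\frac{2\alpha v}{d}\,\kappa\,\bm{t}, \\
\kappa=\frac{3}{2\pi^2T^2}\sum_ss\,\overline{\epsilon\tau_s}.
\end{gather}
The linear conductivity is $\sigma=2e^2\nu v^2\tau/d$, where $\tau=(\overline{\tau_+}+\overline{\tau_-})/2$, and we set $\ell=v\tau$.
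The first line of Eq.~\eqref{eq:main} requires the angular average
\begin{align}
&\langle(\bm{E}\cdot\bm{\Lambda})(\bm{E}\cdot\bm{n})\bm{\Lambda}'\rangle \nonumber\\
&=-2\alpha sv^2\tau_s\tau_s'\biggl[(3r_s-1)\frac{2\bm{E}(\bm{t}\cdot\bm{E})+\bm{t}E^2}{d(d+2)} \nonumber\\
&\hspace{6em}+(1-r_s)\frac{\bm{E}(\bm{t}\cdot\bm{E})+2\bm{t}E^2}{d^2}\biggr].
\end{align}

Adding the three lines, we find the second-order current
\begin{equation}
\bm{j}_2=\chi_1\bm{E}(\bm{t}\cdot\bm{E})+\chi_2\,\bm{t}E^2,
\end{equation}
with
\begin{align}
\frac{\chi_1}{\chi_0}&=\sum_ss\Bigl[\tfrac12\overline{A(r_s)\tau_s\tau_s'}+\overline{\tau_s}\,\partial_{\mu_s}\tau\Bigr]+\kappa T\partial_T\tau, \label{eq:chi1}\\
\frac{\chi_2}{\chi_0}&=\tfrac12\sum_ss\,\overline{B(r_s)\tau_s\tau_s'}+\kappa\tau. \label{eq:chi2}
\end{align}
Here $\chi_0=4\alpha e^3\nu v^3/d^2$ and
\begin{align}
A(r)&=\frac{d-2-(5d-2)r}{d+2}, \\
B(r)&=\frac{(4-d)r-d-4}{d+2}.
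\end{align}
The coefficient $\chi_2$ gives the nonlinear Hall effect for $\bm{E}\perp\bm{t}$, and $\chi_1+\chi_2$ gives the longitudinal nonreciprocity for $\bm{E}\parallel\bm{t}$.

An independent check comes from the opposite order of limits, in which we work to first order in $n_i$ at fixed, arbitrary $\eta$.
We include $\eta$ in $1/\tau_0$ and put $\xi=e\tau_0\bm{E}\cdot\bm{v}$.
Without magnetic impurities, $f=f_0-\xi f_0'+\xi^2f_0''$ up to an isotropic term of order $E^2$.
An impurity therefore sees $\delta\mu_s=\langle w\xi\rangle$, which changes its rate by $\delta\gamma_s$.
The impurities add $e\tau_0\int\bm{v}w(\gamma_s^{\rm in}-\gamma_sf)$ to the current.
By (i) we may subtract $\langle w\bm{v}\rangle$ from $\bm{v}$, which removes $\gamma_s^{\rm in}$ and the isotropic terms of $f$.
An integration by parts then gives
\begin{equation}
\bm{j}_2=e\tau_0\int f_0'\,w\,(\bm{v}-\langle w\bm{v}\rangle)(\xi\,\delta\gamma_s+\xi^2\gamma_s').
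\end{equation}
Using $-\tau_0^2\gamma_s'=\tau_s'$ and $-\tau_0^2\overline{\delta\gamma_s}=\delta(\overline{\tau_s})-\delta\mu_s\overline{\tau_s'}$, we recover Eqs.~\eqref{eq:chi1} and \eqref{eq:chi2} at first order in $n_i$, with $\kappa$ replaced by $\frac12\sum_ss\overline{\tau_s'}$.
The two forms of $\kappa$ agree as $T\to0$.
Hence, for $r_s\ll1$, $\chi_1$ is the same for weak and strong baths at every temperature, and so is $\chi_2$ in the ground state.

For the Anderson model in a wide band, raising $\mu_s$ is equivalent to lowering the impurity level of spin $s$.
Consequently $(\partial_{\mu_+}-\partial_{\mu_-})\tau=2\partial_h\tau$.
In two dimensions $A(0)=0$, and for $r_s\ll1$ Eq.~\eqref{eq:chi1} reduces to
\begin{equation}
\chi_1=2\alpha e\ell\,\frac{\partial\sigma}{\partial h}.
\label{eq:2d}
\end{equation}
This relation between two measurable quantities holds for all $T$, $h$, $U$, and $\epsilon_d$.
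It applies to a two-dimensional metal with magnetic adatoms in an in-plane field.

We next take $T\to0$ for any $d$ and $r_s$.
The Friedel sum rule and the Fermi-liquid Ward identities \cite{Yamada,Yoshimori,Oguri} state that, for any $U$ and $h$,
\begin{equation}
\gamma_s(\epsilon)=\frac{2n_i}{\pi\nu}\sin^2(\pi N_s+\pi K_{ss}\epsilon)+O(\epsilon^2,T^2),
\label{eq:FL}
\end{equation}
where $N_s$ is the mean of $n_{ds}$ and $K_{ss'}=\partial N_s/\partial\mu_{s'}$.
Equations~\eqref{eq:chi1} and \eqref{eq:chi2} then involve only the occupations and static susceptibilities of the impurity.

At the symmetric point $\epsilon_d=-U/2$, we have $N_s=\frac12+sm$, with $m$ the impurity magnetization, and $K_{++}=K_{--}$.
Both spins have the same $\tau$ and $r$ at the Fermi level.
In terms of the Wilson ratio $R=1-K_{+-}/K_{++}$, the spin susceptibility is $\partial_hm=RK_{++}/2$.
Equation~\eqref{eq:FL} and the Sommerfeld expansion then give $s\tau_s'=\kappa=(2/R)\partial_h\tau$ and $T\partial_T\tau\to0$.
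We obtain
\begin{gather}
\begin{pmatrix}\chi_1\\ \chi_2\end{pmatrix}
=\frac{4\alpha e\ell}{dR}\,\frac{\partial\sigma}{\partial h}
\begin{pmatrix}R+A(r)\\ 1+B(r)\end{pmatrix},
\label{eq:T0}\\
\frac{\partial\sigma}{\partial h}=2\pi r\sigma\tan(\pi m)\,\frac{\partial m}{\partial h}.
\end{gather}
The unknown coupling $\alpha$ cancels in $\chi_1/\chi_2$.
As $r$ is the impurity share of the linear resistivity, this ratio determines $R$ from electrical measurements alone.

In the Kondo limit $R=2$, and the Bethe ansatz supplies $m(h)$ \cite{Andrei}, so that Eq.~\eqref{eq:T0} is explicit for all $h/T_K$.
In three dimensions it reads
\begin{equation}
\begin{pmatrix}\chi_1\\ \chi_2\end{pmatrix}
=\frac{2\alpha e\ell}{15}\,\frac{\partial\sigma}{\partial h}
\begin{pmatrix}11-13r\\ r-2\end{pmatrix},
\label{eq:Kondo}
\end{equation}
whereas the frozen-spin tensor of Ref.~\cite{IN} has $\chi_1=\chi_2$.
Defining $T_K$ by $m\simeq h/(4T_K)$ in a weak field, we have $\partial_h\sigma\simeq\pi^2r\sigma h/(8T_K^2)$.
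At $h\sim T_K$ the response reaches $\chi/\sigma\sim\alpha r\,e\ell/T_K$.
The same scale appears in two dimensions, where both coefficients carry an extra factor $1-r$ and $\chi_1=-4\chi_2$.

Finally, we consider $T\gg T_K$, using $H_{\rm ex}$ with arbitrary spin $S$ at lowest order in $\nu V$ and $\nu J$.
An electron scatters without spin flip with the amplitude $V+sJS_z$, or it flips and ends at the energy $\epsilon+sh$.
Adding the golden-rule rates for scattering in and out gives the familiar expression \cite{BMW}
\begin{gather}
\gamma_s=2\pi n_i\nu\,[V^2+J^2S(S+1)-sJ^2m\,x_s], \\
x_s=\tanh\frac{\epsilon+sh}{2T}-\frac{2V}{J}.
\end{gather}
For unequal chemical potentials it holds with $\epsilon\to\epsilon-\mu_s$ and $h\to h+\mu_+-\mu_-$, so that $\partial_{\mu_s}\tau=s\,\partial_h\tau$.

For $h\ll T$, we have $m=S(S+1)y$ with $y=h/(3T)$.
Let $r_J=2\pi n_i\nu J^2S(S+1)\tau$ be the exchange share of the scattering at $h=0$.
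Then
\begin{equation}
\tau_s=\tau|_{h=0}\,[1+sr_Jyx_s+r_J^2y^2x_s^2+O(y^3)].
\end{equation}
To leading order, the averages are $\frac12\sum_ss\overline{x_s}=y$, $\overline{x_s'}=1/(3T)$, $\overline{\epsilon x_s}=T$, and $\overline{x_s^2}=\frac13+4V^2/J^2\equiv X$.
With $g=r_Jh/(9T^2)$, they give $s\overline{\tau_s'}=g\tau$, $\kappa=9g\tau/\pi^2$, and $\partial_h\tau=2g\tau(1+r_JX)$, while $\kappa T\partial_T\tau=O(h^3)$.
Therefore
\begin{equation}
\begin{pmatrix}\chi_1\\ \chi_2\end{pmatrix}
=\frac{2\alpha e\ell\sigma r_J}{9d}\,\frac{h}{T^2}
\begin{pmatrix}4+4r_JX+A(r)\\ 9/\pi^2+B(r)\end{pmatrix}.
\label{eq:highT}
\end{equation}
Neither entry vanishes for $0<r\le1$.
In the regime of Ref.~\cite{IN}, where $r=1$ and $|V|\gtrsim|J|$, the frozen-spin term is of order $\alpha e\ell\sigma Jm/(V\epsilon_F)$.
Equation~\eqref{eq:highT} exceeds it by a factor of order $|J/V|\epsilon_F/T$.
For free moments with $T\ll|J/V|\epsilon_F$, the weak-field response thus follows $h/T^2$ in place of Curie's law.

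We have expressed the second-order conductivity due to quantum toroidal impurities through their equilibrium $T$-matrix.
The result is exact in the interaction within the Boltzmann theory of single-orbital impurities; it leaves out interference between impurities, their mutual exchange, and the orbital effect of the field.
Spin dynamics gives the dominant part of the response: for $\epsilon_F=5$~eV and $T_K=1$--$10$~K, the enhancement parameter $\epsilon_F/T_K$ lies between $6\times10^3$ and $6\times10^4$.
The theory can be tested without knowing $\alpha$.
In a two-dimensional metal, Eq.~\eqref{eq:2d} requires $\chi_1$ to trace the slope of the magnetoconductivity at all temperatures and fields.
In a bulk Kondo alloy with $S=1/2$ and $V=0$, the weak-field sum $\chi_1+\chi_2$ has the sign of $\alpha eh$ at high temperature by Eq.~\eqref{eq:highT}, and the sign of $\alpha eh(3-4r)$ in the ground state by Eq.~\eqref{eq:Kondo}.
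The easy direction of the current therefore reverses on cooling whenever the magnetic impurities supply more than three quarters of the residual resistivity.

\begin{thebibliography}{99}

\bibitem{Spaldin}
C. Ederer and N. A. Spaldin, Phys. Rev. B \textbf{76}, 214404 (2007).

\bibitem{MA}
Y. Tokura and N. Nagaosa, Nat. Commun. \textbf{9}, 3740 (2018).

\bibitem{IN}
H. Isobe and N. Nagaosa, arXiv:2208.09167.

\bibitem{Murata}
H. Murata and H. Ishizuka, arXiv:2512.21575.

\bibitem{Ishizuka}
H. Ishizuka and N. Nagaosa, Nat. Commun. \textbf{11}, 2986 (2020).

\bibitem{Shinada}
K. Shinada and R. Peters, arXiv:2110.10496.

\bibitem{Michishita}
Y. Michishita and R. Peters, Phys. Rev. B \textbf{103}, 195133 (2021).

\bibitem{Rammer}
J. Rammer and H. Smith, Rev. Mod. Phys. \textbf{58}, 323 (1986).

\bibitem{Kaminski}
A. Kaminski and L. I. Glazman, Phys. Rev. Lett. \textbf{86}, 2400 (2001).

\bibitem{MW}
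Y. Meir and N. S. Wingreen, Phys. Rev. Lett. \textbf{68}, 2512 (1992).

\bibitem{Costi}
T. A. Costi, Phys. Rev. Lett. \textbf{85}, 1504 (2000).

\bibitem{Dyrdal}
A. Dyrda{\l}, J. Barna\'s, and A. Fert, Phys. Rev. Lett. \textbf{124}, 046802 (2020).

\bibitem{Guillet}
T. Guillet \textit{et al.}, Phys. Rev. Lett. \textbf{124}, 027201 (2020).

\bibitem{Golub}
L. E. Golub, E. L. Ivchenko, and B. Spivak, arXiv:2308.10358.

\bibitem{Yamada}
K. Yamada, Prog. Theor. Phys. \textbf{53}, 970 (1975).

\bibitem{Yoshimori}
A. Yoshimori, Prog. Theor. Phys. \textbf{55}, 67 (1976).

\bibitem{Oguri}
A. Oguri and A. C. Hewson, Phys. Rev. Lett. \textbf{120}, 126802 (2018).
The same identities relate the Wilson ratio to the current of second order in the bias through a single asymmetric quantum dot; see K. Tsutsumi \textit{et al.}, arXiv:2110.03226.

\bibitem{Andrei}
N. Andrei, K. Furuya, and J. H. Lowenstein, Rev. Mod. Phys. \textbf{55}, 331 (1983).

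\bibitem{BMW}
M. T. B\'eal-Monod and R. A. Weiner, Phys. Rev. \textbf{170}, 552 (1968).

\end{thebibliography}
\end{document}
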